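\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eE}{{\mathcal E}}
\newcommand{\fF}{{\mathcal F}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[An elementary approach to uniform triangulations]
{An elementary approach to the face numbers of uniform triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Athanasiadis showed that a uniform triangulation acts on the $h$-vector
of a simplicial complex by a matrix with nonnegative integer entries,
and gave a criterion for the resulting $h$-polynomial to be
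real-rooted. This paper gives short, self-contained proofs of both
theorems. The entries of the matrix are shown to count the facets of
one triangulated simplex by the number of negative coordinates they
assign to a generic vector, so that neither local $h$-polynomials nor
Cohen--Macaulay complexes are needed. The criterion is obtained by
comparing arguments of complex numbers. The latter method also yields a
necessary and sufficient condition for the interlacing property which
underlies the criterion.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

How the $h$-vector of a simplicial complex changes under subdivision is
a question which goes back to Stanley~\cite{Sta92}. For barycentric and
edgewise subdivisions, Brenti and Welker \cite{BW08, BW09} found that
the change is given by a matrix of nonnegative integers. Real-rootedness
results for the new $h$-polynomial were obtained in \cite{BW08, Jo18}.

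Athanasiadis~\cite{Ath22} traced these results to one common feature of
the subdivisions. Let $\fF = (f_\fF(i,j))_{0 \le i \le j \le d}$ be an
array of nonnegative integers, called an \emph{$f$-triangle} of size
$d \in \NN \cup \{\infty\}$. A (geometric) triangulation of a simplicial
complex $\Delta$ of dimension less than $d$ is \emph{$\fF$-uniform} if
its restriction to each $j$-element face of $\Delta$ has $f_\fF(i,j)$
faces with $i$ elements, for all $i \le j$. The aim of this paper is to
give simpler proofs of the two main theorems of~\cite{Ath22}.

\begin{theorem}[{\cite[Theorem~1.1]{Ath22}}] \label{thm:A}
For every $f$-triangle $\fF$ of size $d$ and every integer $0 \le n \le
d$, there are nonnegative integers $p_\fF(n,k,j)$ such that
\[ h_j(\Delta') \ = \ \sum_{k=0}^n p_\fF(n,k,j) \, h_k(\Delta),
   \qquad 0 \le j \le n, \]
whenever $\Delta'$ is an $\fF$-uniform triangulation of an
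$(n-1)$-dimensional simplicial complex $\Delta$.
\end{theorem}

Let $\sigma_m$ be the simplex with $m$ vertices. We write
$h_\fF(\sigma_m,x)$ and $h_\fF(\partial\sigma_m,x)$ for the
$h$-polynomials of $\fF$-uniform triangulations of $\sigma_m$ and of its
boundary, and set $\theta_m(x) := h_\fF(\sigma_m,x) -
h_\fF(\partial\sigma_m,x)$.

\begin{theorem}[{\cite[Theorem~1.2]{Ath22}}] \label{thm:B}
Let $\fF$ be an $f$-triangle of finite size $d$ such that:
\begin{itemize}
\item[{\rm (i)}] $h_\fF(\sigma_m,x)$ is real-rooted for $m < d$;
\item[{\rm (ii)}] for $1 \le m \le d$, either $\theta_m(x) = 0$, or
$\theta_m(x)$ is real-rooted of degree $m-1$, has nonnegative
coefficients and is interlaced by $h_\fF(\sigma_{m-1},x)$.
\end{itemize}
If $\Delta'$ is an $\fF$-uniform triangulation of a $(d-1)$-dimensional
simplicial complex with nonnegative $h$-vector, then $h(\Delta',x)$ is
real-rooted.
\end{theorem}

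The difficulty in Theorem~\ref{thm:A} is the nonnegativity. We know of
two earlier proofs, both in~\cite{Ath22}. One expands the coefficients
in terms of local $h$-polynomials and invokes their nonnegativity
\cite{Sta92}. The other identifies them with $h$-numbers of relative
Cohen--Macaulay complexes \cite[Section~III.7]{StaCCA}. Thus, both rest
on Stanley--Reisner theory. Later work, such as \cite{AT21, LM26}, quotes
the theorem from~\cite{Ath22}.

Our proof uses only linear algebra and says what the coefficients
count. Triangulate the standard simplex in $\RR^n$ in an $\fF$-uniform
way, so that each facet is a basis of $\RR^n$, and pick a generic vector
$q$ with $k$ negative coordinates. Then, \emph{$p_\fF(n,k,j)$ is the
number of these bases in which $q$ has exactly $j$ negative
coordinates.} The symmetry of the coefficients, which is needed for
Theorem~\ref{thm:B}, amounts to replacing $q$ by $-q$.

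We now describe the organization of the paper and what it owes to
earlier work. Section~\ref{sec:pre} fixes notation.
Section~\ref{sec:transform} proves Theorem~\ref{thm:A}. The subdivision
operator used there, and the idea of deleting $k$ facets from a
triangulated simplex, come from \cite[Section~5]{Ath22}. Partitioning a
triangulation with the help of a generic vector is a known technique;
see Kleinschmidt--Smilansky~\cite{KS91}, K\"oppe--Verdoolaege~\cite{KV08}
and \cite[Chapter~5]{BS18}. Our Lemma~\ref{lem:partition} is a version,
for faces, of the half-open decomposition in~\cite{KV08}, and related
half-open polytopes are applied to subdivisions in~\cite{HS22}. The
contribution here is the observation that this technique, with $q$
allowed to lie in any orthant, proves Theorem~\ref{thm:A} directly.

Section~\ref{sec:roots} proves Theorem~\ref{thm:B}. We keep the
recurrence and the induction on dimension of \cite[Section~6]{Ath22}, but
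carry out the induction at one point of the upper half-plane, in the
spirit of the Hermite--Biehler theorem \cite[Section~6.3]{RS02}. The
theorems on interlacing sequences which are needed in~\cite{Ath22} (see
\cite[Section~7.8]{Bra15} and \cite{SV15}) are then replaced by
elementary facts about a sector of the plane.
Sections~\ref{sec:transform} and~\ref{sec:roots} rely on no result from
the literature. Section~\ref{sec:apps}, which is not needed for the two
theorems, recovers the finer conclusions of \cite[Theorem~6.1]{Ath22}
and characterizes the interlacing property of~\cite{AT21}.

\section{Preliminaries}
\label{sec:pre}

This section collects the definitions used in the proofs. Simplicial
complexes are finite and contain the empty face. We write $\RR_n[x]$ for
the space of real polynomials of degree at most $n$.

For a finite collection $A$ of finite sets, let $f(A,x) := \sum_{F \in A}
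x^{|F|}$. The polynomials
\[ b_{n,k}(x) \ := \ x^k (1+x)^{n-k}, \qquad 0 \le k \le n, \]
form a basis of $\RR_n[x]$. If $K \subseteq V$ are sets with $k$ and $n$
elements, then the interval $[K,V] := \{F : K \subseteq F \subseteq V\}$
satisfies $f([K,V],x) = b_{n,k}(x)$. The \emph{$h$-vector} of an
$(n-1)$-dimensional simplicial complex $\Delta$ is defined by
\begin{equation} \label{eq:h}
f(\Delta,x) \ = \ \sum_{k=0}^n h_k(\Delta) \, b_{n,k}(x),
\end{equation}
and its \emph{$h$-polynomial} is $h(\Delta,x) := \sum_k h_k(\Delta) x^k =
(1-x)^n f(\Delta, x/(1-x))$. For instance, $h(\sigma_m,x) = 1$ and
$h(\partial\sigma_m,x) = 1 + x + \cdots + x^{m-1}$.

As in~\cite{Ath22}, a \emph{triangulation} of $\Delta$ is a simplicial
complex $\Delta'$ with a geometric realization which subdivides one of
$\Delta$. The \emph{carrier} of $E \in \Delta'$ is the smallest face of
$\Delta$ whose realization contains that of $E$. The \emph{restriction}
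of $\Delta'$ to $F \in \Delta$ consists of the faces with carrier
contained in $F$.

Given a triangulation $\Gamma$ of $\sigma_n$, we realize $\sigma_n$ as
the convex hull of the unit vectors of $\RR^n$, label its vertices by
$[n] := \{1,\dots,n\}$ and regard the vertices of $\Gamma$ as vectors.
Each face $E \in \Gamma$ is then linearly independent and each facet is
a basis of $\RR^n$. Let $C(E)$ be the closed cone spanned by $E$. The
cones of the facets cover the orthant $\RR^n_{\ge 0}$, and
\begin{equation} \label{eq:cones}
C(E) \cap C(G) \ = \ C(E \cap G) \qquad \text{for } E, G \in \Gamma.
\end{equation}
The carrier of $E$ is the set of positions of the nonzero coordinates of
$v_E := \sum_{v \in E} v$.

A real polynomial is \emph{real-rooted} if it is zero or has no nonreal
root. Let $f(x)$ and $g(x)$ be nonzero and real-rooted, with roots
$\alpha_1 \ge \alpha_2 \ge \cdots$ and $\beta_1 \ge \beta_2 \ge \cdots$,
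respectively. Then, $f(x)$ \emph{interlaces} $g(x)$ if $\deg g - \deg f
\in \{0,1\}$ and $\beta_1 \ge \alpha_1 \ge \beta_2 \ge \alpha_2 \ge
\cdots$. The zero polynomial is considered to interlace, and to be
interlaced by, all real-rooted polynomials.

\section{Transformation of the $h$-vector}
\label{sec:transform}

This section proves a combinatorial form of Theorem~\ref{thm:A} and
derives three properties of the coefficients. We fix an $f$-triangle
$\fF$ of size $d$ and let $\eE$ be the linear operator on $\RR_d[x]$ (on
$\RR[x]$, if $d = \infty$) which maps $(1+x)^m$ to $\sum_{i=0}^m
f_\fF(i,m) x^i$. Since $\eE$ preserves $\RR_n[x]$, we may define real
numbers $p_\fF(n,k,j)$, depending only on $\fF$, by
\begin{equation} \label{eq:pdef}
\eE(b_{n,k}) \ = \ \sum_{j=0}^n p_\fF(n,k,j) \, b_{n,j}.
\end{equation}
We set $p_{n,k}(x) := \sum_j p_\fF(n,k,j) x^j$.

Let $\Gamma$ be a triangulation of $\sigma_n$. Call $q \in \RR^n$
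\emph{generic} if it has no zero coordinate in the standard basis, or in
any facet of $\Gamma$. Only finitely many hyperplanes are excluded, so
every open orthant contains generic vectors. For a facet $G$, expand
$q = \sum_{v \in G} \lambda_v v$ and set
\[ R_q(G) \ := \ \{ v \in G : \lambda_v < 0 \}. \]

\begin{theorem} \label{thm:AA}
Let $0 \le k \le n \le d$.
\begin{itemize}
\item[{\rm (a)}] If $\Delta'$ is an $\fF$-uniform triangulation of an
$(n-1)$-dimensional simplicial complex $\Delta$, then $h(\Delta',x) =
\sum_{i=0}^n h_i(\Delta) \, p_{n,i}(x)$.

\item[{\rm (b)}] If $\Gamma$ is an $\fF$-uniform triangulation of
$\sigma_n$ and $q$ is a generic vector with exactly $k$ negative
coordinates, then
\[ p_{n,k}(x) \ = \ \sum_G x^{|R_q(G)|}, \]
where $G$ runs through the facets of $\Gamma$.
\end{itemize}
\end{theorem}

This implies Theorem~\ref{thm:A}. Indeed, if a triangulation $\Delta'$
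as in (a) exists, then its restriction to an $n$-element face of $\Delta$
can serve as $\Gamma$ in (b). If none exists, then Theorem~\ref{thm:A} is
vacuous for that value of $n$.

\begin{example} \label{ex:sd}
The facets of the barycentric subdivision of $\sigma_n$ correspond to the
permutations $\tau$ of $[n]$ and consist, up to positive scalars, of the
vectors $e_{\tau(1)} + \cdots + e_{\tau(i)}$ for $i \in [n]$. Take $q_i =
n - k + \frac12 - i$ and set $\tau(n+1) := n - k + \frac12$. The $i$th
coordinate of $q$ in this basis is $\tau(i+1) - \tau(i)$. Hence,
$p_\fF(n,k,j)$ counts the permutations of $[n+1]$ with $j$ descents and
last entry $n+1-k$. Up to symmetry, this is the interpretation found
in~\cite{BW08}.
\end{example}

The proof of the theorem depends on one geometric fact.

\begin{lemma} \label{lem:partition}
Let $\Gamma$ be a triangulation of $\sigma_n$, let $q$ be generic and let
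$K = \{ i : q_i < 0 \}$. The set of faces of $\Gamma$ whose carrier
contains $K$ is the disjoint union of the intervals $[R_q(G),G]$, where
$G$ runs through the facets of $\Gamma$.
\end{lemma}

\begin{proof}
Fix $E \in \Gamma$ and consider the point $w = v_E + \varepsilon q$ for
small $\varepsilon > 0$. Its $i$th coordinate is positive if $i$ is in the
carrier of $E$, and equals $\varepsilon q_i$ otherwise. So $w \in
\RR^n_{\ge 0}$ if and only if the carrier of $E$ contains $K$.

Let $G$ be a facet. If $E \not\subseteq G$, then $v_E$ lies outside the
closed set $C(G)$ by (\ref{eq:cones}), and hence so does $w$. If $E
\subseteq G$, then the coordinates of $w$ in the basis $G$ are $1 +
\varepsilon \lambda_v$ for $v \in E$ and $\varepsilon \lambda_v$ for $v
\notin E$. Thus, $w \in C(G)$ if and only if $R_q(G) \subseteq E \subseteq
G$. In that case all these coordinates are positive, so by
(\ref{eq:cones}) the point $w$ lies in the cone of no other facet.

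The cones of the facets have union $\RR^n_{\ge 0}$. Therefore, $E$ lies in
exactly one of the intervals if its carrier contains $K$, and in none
otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:AA}]
Let $\Delta'$ be an $\fF$-uniform triangulation of $\Delta$. For $F \in
\Delta$, let $c_F(x)$ be the sum of $x^{|E|}$ over the faces $E \in
\Delta'$ with carrier $F$. Uniformity says that
\[ \sum_{U \subseteq F} c_U(x) \ = \ \eE \bigl( (1+x)^{|F|} \bigr) \ = \
   \sum_{U \subseteq F} \eE \bigl( x^{|U|} \bigr), \]
so $c_F(x) = \eE(x^{|F|})$ by induction on $|F|$. Consequently, if $A$ is
any set of faces of $\Delta$ and $A'$ is the set of faces of $\Delta'$
with carrier in $A$, then
\begin{equation} \label{eq:carrier}
f(A',x) \ = \ \eE(f(A,x)).
\end{equation}
Taking $A = \Delta$ and using (\ref{eq:h}) and (\ref{eq:pdef}) gives (a).
For (b), apply (\ref{eq:carrier}) to the triangulation $\Gamma$ of
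$\sigma_n$ and the interval $A = [K,[n]]$, where $K = \{i : q_i < 0\}$. By
Lemma~\ref{lem:partition}, it reads
\[ \sum_G b_{n,|R_q(G)|} \ = \ \eE(b_{n,k}), \]
and comparison with (\ref{eq:pdef}) completes the proof.
\end{proof}

The following properties were established in~\cite{Ath22}. We include
their proofs, which are now immediate.

\begin{proposition} \label{prop:coef}
Suppose that $\sigma_n$ has an $\fF$-uniform triangulation. For $m \le n$:
\begin{itemize}
\item[{\rm (a)}] $h_\fF(\sigma_m,x) = p_{m,0}(x)$ and, if $m \ge 1$,
$h_\fF(\partial\sigma_m,x) = \sum_{i=0}^{m-1} p_{m-1,i}(x)$;
\item[{\rm (b)}] $x^m p_{m,k}(1/x) = p_{m,m-k}(x)$ for $0 \le k \le m$;
\item[{\rm (c)}] $p_{m,k}(x) = p_{m,k-1}(x) + (x-1) p_{m-1,k-1}(x)$ for
$1 \le k \le m$.
\end{itemize}
\end{proposition}

\begin{proof}
By restriction, $\sigma_m$ and $\partial\sigma_m$ have $\fF$-uniform
triangulations. Part (a) is Theorem~\ref{thm:AA}~(a) for these two
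complexes. Part (b) follows from Theorem~\ref{thm:AA}~(b), since
$R_{-q}(G)$ is the complement of $R_q(G)$ in $G$. For (c), apply $\eE$ to
the identity $b_{m,k} = b_{m,k-1} - b_{m-1,k-1}$, substitute $x/(1-x)$ for
$x$ and multiply by $(1-x)^m$.
\end{proof}

\section{Real-rootedness of the $h$-polynomial}
\label{sec:roots}

This section proves a pointwise form of Theorem~\ref{thm:B}. For a nonreal
complex number $z$, consider the sector
\[ S_z \ := \ \{ a + bz : a, b \ge 0 \}. \]
When $\im z > 0$, its nonzero elements are the numbers with argument in
$[0, \arg z]$. Since $\arg z < \pi$, we then have the following two facts.
\begin{itemize}
\item[(S1)] A nonempty sum of nonzero elements of $S_z$ is a nonzero
element of $S_z$. Its argument lies between the smallest and the largest
argument of a summand.
\item[(S2)] For nonzero $u, v \in S_z$, we have $v/u \in S_z$ if and only
if $\arg u \le \arg v$. In that case, $zu/v \in S_z$ as well.
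\end{itemize}

\begin{theorem} \label{thm:BB}
Suppose that $\sigma_n$ has an $\fF$-uniform triangulation and that, for
$2 \le m \le n$, either $\theta_m(x) = 0$, or $\theta_m(x)$ has nonnegative
coefficients and is interlaced by $h_\fF(\sigma_{m-1},x)$. Then, whenever
$\im z > 0$, the numbers $p_{n,0}(z),\dots,p_{n,n}(z)$ are nonzero and
\[ p_{n,j}(z) / p_{n,i}(z) \in S_z \qquad \text{for } 0 \le i \le j \le n. \]
In particular, every nonnegative linear combination of
$p_{n,0}(x),\dots,p_{n,n}(x)$ is real-rooted.
\end{theorem}

In view of Theorem~\ref{thm:AA}~(a), the case $n = d$ implies
Theorem~\ref{thm:B}. The hypothesis on $\theta_m(x)$ also holds for $m=1$,
because $\theta_1(x) = 0$.

Two identities will be needed. Let $1 \le m \le n$. Parts (a) and (c) of
Proposition~\ref{prop:coef} give, by induction on $k$,
\begin{equation} \label{eq:long}
p_{m,k}(x) \ = \ x \sum_{l=0}^{k-1} p_{m-1,l}(x) + \sum_{l=k}^{m-1}
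p_{m-1,l}(x) + \theta_m(x), \qquad 0 \le k \le m.
\end{equation}
Parts (a) and (b), and the case $k=m$ of (\ref{eq:long}), give
\begin{equation} \label{eq:theta}
x^m \theta_m(1/x) \ = \ p_{m,m}(x) - x \sum_{l=0}^{m-1} p_{m-1,l}(x)
\ = \ \theta_m(x).
\end{equation}
The interlacing hypothesis enters through the following standard
observation.

\begin{lemma} \label{lem:sector}
Let $f(x) \ne 0$ and $g(x)$ have nonnegative coefficients. If $f(x)$
interlaces $g(x)$, then $g(z)/f(z) \in S_z$ for every nonreal $z$.
\end{lemma}

\begin{proof}
We may assume that $g(x) \ne 0$ and, by conjugation, that $\im z > 0$. The
roots satisfy $0 \ge \beta_1 \ge \alpha_1 \ge \beta_2 \ge \cdots$, and one
argument of $g(z)/f(z)$ is
\[ \arg(z-\beta_1) - \arg(z-\alpha_1) + \arg(z-\beta_2) - \cdots. \]
This is an alternating sum of weakly decreasing numbers in $[0,\arg z]$,
so it lies in that interval.
\end{proof}

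\begin{proof}[Proof of Theorem~\ref{thm:BB}]
Fix $z$ with $\im z > 0$. We prove the first assertion, with $m$ in place
of $n$, by induction on $m \le n$. It holds for $m=0$, since $p_{0,0}(x) =
1$. For $m \ge 1$, set
\[ u_l \ := \ \frac{p_{m-1,l}(z)}{p_{m-1,0}(z)} \quad (0 \le l < m),
   \qquad u_m \ := \ \frac{\theta_m(z)}{p_{m-1,0}(z)}. \]
By induction and (S2), $u_0,\dots,u_{m-1}$ are nonzero elements of $S_z$
with weakly increasing arguments. Lemma~\ref{lem:sector} shows that $u_m
\in S_z$. The same lemma at the point $1/z$, together with
(\ref{eq:theta}) and Proposition~\ref{prop:coef}~(b), shows that
\[ \frac{u_m}{u_{m-1}} \ = \ z \cdot \frac{\theta_m(1/z)}{p_{m-1,0}(1/z)}
   \ \in \ z S_{1/z} \ = \ S_z. \]
So either $u_m = 0$, or $\arg u_m \ge \arg u_{m-1}$.

Now let $0 \le i < j \le m$. By (S1), the sum $B := u_i + \cdots + u_{j-1}$
is nonzero and $\arg u_i \le \arg B \le \arg u_{j-1}$. By (S2), we have
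$z u_l/B \in S_z$ for $l < i$ and $u_l/B \in S_z$ for $l \ge j$. Let $c \in
S_z$ be the sum of all these quotients. Equation~(\ref{eq:long}) becomes
\[ p_{m,i}(z) \ = \ p_{m-1,0}(z) \, B \, (1+c), \qquad
   p_{m,j}(z) \ = \ p_{m-1,0}(z) \, B \, (z+c). \]
By (S1), $1+c$ and $z+c$ are nonzero elements of $S_z$ and $\arg(1+c) \le
\arg(z+c)$; for $c \ne 0$, the argument of $c$ lies between the two.
Hence, $p_{m,i}(z)$ and $p_{m,j}(z)$ are nonzero and, by (S2), their
quotient $(z+c)/(1+c)$ belongs to $S_z$. This completes the induction.

Finally, if $a_0,\dots,a_n \ge 0$ are not all zero, then $\sum_k a_k
p_{n,k}(z)/p_{n,0}(z) \ne 0$ by (S1). So the real polynomial $\sum_k a_k
p_{n,k}(x)$ has no root in the upper half-plane, and hence no nonreal
root.
\end{proof}

\section{Applications and remarks}
\label{sec:apps}

This section shows that the remaining conclusions of
\cite[Theorem~6.1]{Ath22} follow from the same proof, and that the method
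goes somewhat further. We need a converse to Lemma~\ref{lem:sector}, which
is part of the classical Hermite--Biehler theory.

\begin{lemma} \label{lem:converse}
Let $f(x)$ and $g(x)$ be real-rooted, with positive leading coefficients.
If $\im (g(z)/f(z)) \ge 0$ whenever $\im z > 0$, then $f(x)$ interlaces
$g(x)$.
\end{lemma}

\begin{proof}
The function $\sum_i \arg(z-\beta_i) - \sum_i \arg(z-\alpha_i)$ is
continuous on the upper half-plane and takes values in $[0,\pi] +
2\pi\ZZ$. As $z$ tends to a real number $t$ which is not a root, it tends
to $\pi N(t)$, where $N(t) = \#\{i : \beta_i > t\} - \#\{i : \alpha_i >
t\}$. Since $N(t) = 0$ for large $t$, connectedness forces all values to
lie in $[0,\pi]$. So $N(t) \in \{0,1\}$ for all such $t$, which is the
interlacing condition.
\end{proof}

A sequence of real-rooted polynomials is \emph{interlacing} if each term
interlaces all later ones.

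\begin{corollary}[\cite{Ath22}] \label{cor:lace}
Under the hypotheses of Theorem~\ref{thm:BB}, with $n \ge 1$, the sequence
$(p_{n,0}(x),\dots,p_{n,n}(x))$ is interlacing. Moreover,
$h_\fF(\sigma_n,x)$ and $h_\fF(\partial\sigma_n,x)$ are real-rooted and
interlaced by $h_\fF(\sigma_{n-1},x)$, and $h_\fF(\partial\sigma_n,x)$
interlaces $\theta_n(x)$.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:BB} and
Lemma~\ref{lem:converse}. For the others, take $m=n$ in the proof of the
theorem and let $B = u_0 + \cdots + u_{n-1}$. The three relevant quotients
at $z$ are $B + u_n$, $B$ and $u_n/B$. All lie in $S_z$ and the first two
are nonzero, so Lemma~\ref{lem:converse} applies again (if $\theta_n(x) =
0$, the last claim holds by convention).
\end{proof}

In the language of~\cite{Ath22}, the last claim says that the symmetric
decomposition $h_\fF(\sigma_n,x) = h_\fF(\partial\sigma_n,x) + x \cdot
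(\theta_n(x)/x)$, which is nonnegative and real-rooted, is interlacing.

Athanasiadis and Tzanaki \cite[Section~3]{AT21} call the hypotheses of
Theorem~\ref{thm:B} the \emph{strong interlacing property}, and condition
(a) below the \emph{interlacing property}. The latter already makes every
nonnegative combination of the $p_{n,k}(x)$ real-rooted, by
Lemma~\ref{lem:sector} and (S1). It too can be tested on the polynomials
$h_\fF(\sigma_m,x)$ alone; we have not seen this characterization before.

\begin{proposition} \label{prop:iff}
If $\sigma_n$ has an $\fF$-uniform triangulation, then the following are
equivalent:
\begin{itemize}
\item[{\rm (a)}] $(p_{m,0}(x),\dots,p_{m,m}(x))$ is interlacing for every
$m \le n$.
\item[{\rm (b)}] For $1 \le m \le n$, the polynomial $h_\fF(\sigma_m,x)$ is
real-rooted, is interlaced by $h_\fF(\sigma_{m-1},x)$ and interlaces $x^m
h_\fF(\sigma_m,1/x)$.
\end{itemize}
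\end{proposition}

\begin{proof}
Recall that $h_\fF(\sigma_m,x) = p_{m,0}(x)$ and $x^m h_\fF(\sigma_m,1/x) =
p_{m,m}(x)$. Assume (a). Since $p_{m,1}(x) = p_{m,0}(x) + (x-1)
p_{m-1,0}(x)$, Lemmas~\ref{lem:sector} and~\ref{lem:converse} show that
$p_{m,0}(x)$ interlaces $(x-1) p_{m-1,0}(x)$. Deleting the largest root
$1$, we see that $p_{m-1,0}(x)$ interlaces $p_{m,0}(x)$. The other claims
in (b) are contained in (a).

Assume (b) and, by induction, that the sequence for $m-1$ is interlacing.
Fix $z$ with $\varphi := \arg z \in (0,\pi)$ and define $u_0,\dots,u_{m-1}$
as in the proof of Theorem~\ref{thm:BB}. They are nonzero elements of $S_z$
with weakly increasing arguments, by Lemma~\ref{lem:sector}. Set $\omega :=
\arg u_{m-1}$ and $w_k := p_{m,k}(z)/p_{m-1,0}(z)$, so that $w_{k+1} - w_k =
(z-1) u_k$.

Lemma~\ref{lem:sector}, applied at $z$ and at $1/z$ as before, shows that
$w_0$, $w_m/w_0$ and $w_m/u_{m-1}$ are nonzero elements of $S_z$. So $w_0$
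and $w_m$ have arguments $\gamma_0 \in [0,\varphi]$ and $\gamma_m \in
[\omega,\omega+\varphi]$. The difference $\gamma_m - \gamma_0$ lies in
$[-\varphi,2\varphi]$ and is an argument of $w_m/w_0$, so it lies in
$[0,\varphi]$.

Let $i < j$ and $B := u_i + \cdots + u_{j-1}$. Since $\varphi < \arg(z-1) <
\pi$, the number $D := w_j - w_i = (z-1)B$ has an argument in
\[ (\varphi, \, \omega+\pi) \ \subseteq \ (\gamma_0, \, \gamma_m+\pi)
   \ = \ (\gamma_0, \, \gamma_0+\pi) \cup (\gamma_m, \, \gamma_m+\pi). \]
Thus, $\im(w_0/D) < 0$ or $\im(w_m/D) < 0$. On the other hand,
\[ \frac{w_i}{D} \ = \ \frac{w_0}{D} + \sum_{l<i} \frac{u_l}{B} \ = \
   \frac{w_m}{D} - 1 - \sum_{j \le l < m} \frac{u_l}{B}, \]
where $\im(u_l/B) \le 0$ for $l < i$ and $\im(u_l/B) \ge 0$ for $l \ge j$.
In either case, $\im(w_i/D) < 0$. Hence, $w_i \ne 0$ and $w_j/w_i = 1 +
D/w_i$ has positive imaginary part. So $p_{m,i}(x)$ and $p_{m,j}(x)$ are
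real-rooted and, by Lemma~\ref{lem:converse}, the former interlaces the
latter.
\end{proof}

\begin{example} \label{ex:strict}
The interlacing property is strictly weaker than the strong one. Take the
barycentric subdivision of $\sigma_4$ and stellarly subdivide the edge
joining the barycenter of $\sigma_4$ to the midpoint of an edge of
$\sigma_4$. The boundary is unchanged, so the result is $\fF$-uniform for an
$f$-triangle $\fF$ of size $4$, and $\theta_m(x) = 0$ for $m \le 3$. The
link of the subdivided edge is a $4$-cycle, which gives $\theta_4(x) =
x(1+x)^2$ and
\[ h_\fF(\sigma_3,x) = 1 + 4x + x^2, \qquad
   h_\fF(\sigma_4,x) = (1+x)(1 + 11x + 2x^2). \]
The roots of these two polynomials are approximately $-0.27, -3.73$ and
$-0.09, -1, -5.41$, and those of $x^4 h_\fF(\sigma_4,1/x)$ are approximately
$0, -0.18, -1, -10.82$ (the roots $0$ and $-1$ being exact). Thus,
condition (b) holds for $n=4$, but $h_\fF(\sigma_3,x)$ does not interlace
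$\theta_4(x)$.
\end{example}

\begin{remark}
The explicit formula of \cite[Theorem~4.1]{Ath22} can also be recovered.
Define the local $h$-polynomials $\ell_r(x)$ by $h_\fF(\sigma_m,x) = \sum_r
\binom{m}{r} \ell_r(x)$. The formula states that
\[ p_{n,k}(x) \ = \ \sum_{r=0}^n \ell_r(x) \cdot [t^r] \, (1+t)^{n-k}
   (x+t)^k. \]
It holds because the two sides agree for $k=0$ and satisfy the recurrence
of Proposition~\ref{prop:coef}~(c).
\end{remark}

\begin{remark}
Theorems~\ref{thm:A} and~\ref{thm:B} are stated in~\cite{Ath22}, as they
are here, for geometric triangulations, with no assumption of regularity or
shellability. It is noted there that the algebraic proof extends to
quasi-geometric subdivisions. Lemma~\ref{lem:partition} uses the linear
realization, so our argument does not cover that extension.
\end{remark}

\end{document}
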